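# A complete devil's staircase of 2D tilted dipolar bosons at nonzero hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of tilted dipolar bosons on the square lattice have revealed several incompressible stripe phases, which are expected to become dense in the thermodynamic limit. We prove this at strong coupling. The model has the untruncated dipolar interaction, density-induced hopping of either sign, any finite cap on the site occupancy, and tilt angle $45^\circ\le\theta<90^\circ$. The onsite repulsion must exceed an explicit value. Below a hopping threshold that does not depend on the filling, every rational filling $p/q$ is a gapped stripe solid, and the plateaus exhaust the chemical potential axis. Each plateau has its classical width times $1+O(\varepsilon)$, uniformly in $p$ and $q$, where $\varepsilon$ is the ratio of hopping to dipolar strength.

## I. Introduction

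Dipolar forces allow lattice bosons to crystallize at fractional filling, and such solids have been imaged with erbium atoms [1]. Zhang, Zhang, Yang, and Capogrosso-Sansone [2] simulated dipoles tilted toward a lattice axis, with density-induced hopping, on up to $60\times60$ sites. At $\theta=45^\circ$ and $67.5^\circ$ they found incompressible stripes at a number of rational fillings, and they anticipated a dense sequence in infinite volume. Other numerical work treats perpendicular dipoles [3] and further orientations [4]. Finite simulations cannot decide whether all plateaus are present, or whether compressible phases separate them.

For a classical chain with convex repulsion, the complete staircase is due to Hubbard, Pokrovsky and Uimin, and Bak and Bruinsma [5]. Shi and Xue [6] recently revisited it in connection with Aubry–Mather theory and the quantum Hall effect. Classical two-dimensional stripes were established in other models in [7]. In the dipolar chain, hopping melts the high-order solids [8]. A two-dimensional quantum dimer model has an incomplete staircase in perturbation theory [9]. The rigorous stability theories [10] perturb a fixed finite set of ground states of a short-range model, and do not give a threshold uniform in the period.

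In this paper we show that the entire staircase of the tilted system survives at a fixed nonzero hopping, although all but finitely many plateaus are narrower than the hopping energy. To our knowledge, this is the first proof of a complete staircase for itinerant bosons in two dimensions.

We borrow quasi-adiabatic continuation [11,12], its combination with relative bounds [13], and the minimum–maximum argument of [14]. Building on Lieb–Robinson bounds for power laws [15], we prove an estimate on nested commutators that uses particle conservation and loses no power of distance. It shows that quantum corrections decay as fast as the convexity that selects the classical stripes.

Section II defines the model and Sec. III the phases. Section IV states and proves the result, Sec. V discusses experiments, and Sec. VI concludes. Two lemmas are proved in the appendices.

## II. Hamiltonian

Sites $i=(x,y)$ form an $L\times L$ torus, with occupancies $n_i\in\{0,\dots,M\}$. Energies are in units of the dipolar strength $V$. With $s=\sin^2\theta$ and $r^2=x^2+y^2$, let

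$$v(x,y)=\frac1{r^3}-\frac{3sx^2}{r^5}=\frac{1-s}{r^3}-s\,\partial_x^2\frac1r,\qquad v(0,0)=U. \tag{1}$$

The Hamiltonian is $H=H_0+H_1$, where

$$H_0=\frac12\sum_i\sum_{d\in\mathbb Z^2}v(d)\,n_in_{i+d}-\frac U2N,\qquad H_1=-\sum_{\langle i,j\rangle}a_i^\dagger\big[t+T_{ij}(n_i+n_j)\big]a_j. \tag{2}$$

Here $N=\sum_i n_i$, and $T_{ij}$ equals $T_x$ or $T_y$ according to the bond direction. This is the model of [2] with point dipoles, no range cutoff, and an occupancy cap. We set $\varepsilon=\max(|t|,|T_x|,|T_y|)$ and take $0<\varepsilon\le1$.

The interaction between full rows and its second differences are

$$W(y)=\sum_{x\in\mathbb Z}v(x,y),\qquad w_m=W(m+1)-2W(m)+W(m-1).$$

We assume $45^\circ\le\theta<90^\circ$ and $w_1>0$. The latter means

$$U>U_*(\theta)=2\zeta(3)(3s-1)+2W(1)-W(2). \tag{3}$$

Equation (6) below gives $U_*\approx3.12$ at $45^\circ$ and $4.52$ at $67.5^\circ$. For hard-core bosons $U$ drops out, so (3) is no restriction.

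Constants $c,C>0$ depend only on $M,\theta,U$. Distances on the torus use the maximum norm, and $F_p(i,j)=(1+|i-j|)^{-p}$.

## III. Quantum phases and order parameters

Let $e(\rho)$ be the ground state energy per site at filling $\rho=N/L^2$ as $L\to\infty$. For summable interactions this limit exists and is continuous and convex [16]. A jump $\Delta(\rho)$ in $e'$ is a plateau of that width in the curve $\rho(\mu)$.

The staircase is *complete* if the measure $e''$ on $(0,M)$ consists solely of a positive point mass at each rational. Then $\rho(\mu)$ is continuous, and the plateaus cover the $\mu$ axis up to a null set. We detect solid order through $\langle n_i\rangle$ and condensation through $\langle a_i^\dagger a_j\rangle$.

A *column* is an $L$-periodic sequence $\sigma_y\in\{0,\dots,M\}$. Its integer *heights* obey $h_y-h_{y-1}=\sigma_y$. The *balanced* column $\sigma^\rho$ has $h_y=\lceil\rho y\rceil$. For example, $\sigma^{2/5}$ repeats $1,0,1,0,0$.

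We write $n_x$ for column $x$ of a configuration $n$, and $\bar\sigma$ for the configuration whose columns all equal $\sigma$. For $\rho=p/q$ in lowest terms, $\mathcal S$ denotes the $q$ translates of $\overline{\sigma^\rho}$.

There are two kinds of defect.

- A *kink* is a horizontal bond with $\nu_i=n_i-n_{i+\hat x}\ne0$. Its indicator is $\kappa_i$, and $\kappa=\sum_i\kappa_i$.
- A *conflict* of length $m$ is a pair $y,y+m$ in one column with $|h_{y+m}-h_y-m\rho|\ge1$. Conflicts are counted with $y$ modulo $L$.

## IV. Ground state phase diagram

**Theorem.** *Fix $M\ge1$, $45^\circ\le\theta<90^\circ$ and $U>U_*(\theta)$. There are $\varepsilon_0,\Gamma,C>0$ such that the following hold for $\varepsilon\le\varepsilon_0$.*

*(a) The staircase is complete. For every reduced fraction $p/q\in(0,M)$,*

$$\left|\frac{\Delta(p/q)}{\Delta^0_q}-1\right|\le C\varepsilon,\qquad \Delta_q^0=\sum_{k\ge1}kq\,w_{kq}\ \sim\ \frac{12\zeta(3)\cos^2\theta}{q^3}\quad(q\to\infty). \tag{4}$$

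*(b) Let $L\ge\max(q^4,64)$ be a multiple of $4q$. At filling $p/q$, the lowest $q$ levels lie within $C\varepsilon/L^2$ of each other, and at least $\Gamma$ below all other levels. They span a space with an orthonormal basis $\Psi_{\bar\sigma}$, $\bar\sigma\in\mathcal S$. In the state $\Psi_{\bar\sigma}$,*

$$|\langle n_i\rangle-\bar\sigma_i|\le C\varepsilon,\qquad|\langle a_i^\dagger a_j\rangle|\le C\varepsilon|i-j|^{-2}\quad(i\neq j).$$

There are of order $Q^2$ plateaus with $q\le Q$. Equation (4) therefore implies that the chemical potentials outside all plateaus form a set of box dimension $2/3$.

In the proof, $\rho=p/q$ and $L$ are as in (b).

### A. The atomic limit

Let $E_1(\sigma)=\frac12\sum_{y=1}^L\sum_{d\in\mathbb Z}W(d)\sigma_y\sigma_{y+d}$. On the sector $N=\rho L^2$, define the excess energy $\mathcal E=H_0-H_0(\overline{\sigma^\rho})$.

**Lemma 1.** *One has $w_m\ge cm^{-4}$ and*

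$$\mathcal E\ge c\kappa+\sum_x[E_1(n_x)-E_1(\sigma^\rho)],\qquad \sum_x[E_1(n_x)-E_1(\sigma^\rho)]\ge c\sum_{\rm conflicts}m^{-4}. \tag{5}$$

*The ground configurations are $\mathcal S$. The gap is at least $4\Gamma$, with $\Gamma>0$ independent of $\rho$ and $L$. The energy density $e_0$ has a complete staircase with widths $\Delta_q^0$.*

*Proof.* Poisson summation of (1) over $x$ gives, for $y>0$,

$$W(y)=\frac{2(1-s)}{y^2}+4\sum_{\xi=2\pi,4\pi,\dots}\Big[(1-s)\frac{\xi K_1(\xi y)}{y}+s\xi^2K_0(\xi y)\Big], \tag{6}$$

where $K_0,K_1$ are modified Bessel functions. Every term is convex. Together with (3), this gives $w_m\ge cm^{-4}$ and $w_m\sim12(1-s)m^{-4}$.

Let $v_d$ be the circulant matrix coupling two columns at separation $d\ne0$. Poisson summation over $y$, with $K_0''(z)=K_0(z)+K_1(z)/z$, gives its eigenvalue at momentum $k$:

$$-2\sum_{\xi\in k+2\pi\mathbb Z}\Big[s\xi^2K_0(|\xi d|)+(2s-1)\frac{|\xi|K_1(|\xi d|)}{|d|}\Big].$$

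Since $s\ge1/2$, we have $v_d\le0$. A term with $\pi\le|\xi|\le2\pi$ shows that $v_{\pm1}\le-c$. Completing squares,

$$H_0+\frac U2N=\sum_xE_1(n_x)-\frac14\sum_x\sum_{d\ne0}\langle n_x-n_{x+d},\,v_d(n_x-n_{x+d})\rangle .$$

This proves the first inequality in (5).

The rest is the argument of [5]. From $W(d)=\sum_{m\ge1}w_m(m-|d|)_+$ we obtain

$$E_1(\sigma)=\frac12\sum_{m\ge1}w_m\sum_{y=1}^L N_m(y)^2,\qquad N_m(y)=h_{y+m}-h_y. \tag{7}$$

The sum of $N_m$ over all $x,y$ is fixed. Up to a constant, we may therefore replace $N_m^2$ by $(N_m-\lfloor m\rho\rfloor)(N_m-\lceil m\rho\rceil)$. This is at least one at a conflict and zero otherwise, which proves the second inequality.

Put $u_y=h_y-\rho y$. If a column has no conflict of length at most $q$, then $u$ is $q$-periodic and oscillates by less than one. Hence $h_y=\lceil\rho y+\min u\rceil$, which is a translate of $\sigma^\rho$. So a configuration outside $\mathcal S$ has either a kink or such a conflict in all $L$ columns. Since $L\ge q^4$, it costs at least a constant.

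Finally, $e_0(\rho)=\frac12\sum_mw_mI(m\rho)-U\rho/2$, where $I$ interpolates $x^2$ linearly between integers. The $m$th term has slope jumps $mw_m$ at multiples of $1/m$. Since $\sum m^2w_m<\infty$, these jumps make up all of $e_0''$. ∎

### B. The dressed hopping

By Lemma 2.3 of [12], there is an even function $\chi\ge0$ with integral one, Fourier transform supported in $[-\Gamma,\Gamma]$, and $\chi(\tau)\le C\exp[-c|\tau|/\ln^2(2+|\tau|)]$. Put $\tilde\chi(\tau)=\operatorname{sgn}(\tau)\int_{|\tau|}^\infty\chi$.

For $0\le\lambda\le1$, let $\alpha_\tau$ be the Heisenberg evolution of $H(\lambda)=H_0+\lambda H_1$. Define

$$\mathcal D_\lambda=\int\tilde\chi(\tau)\alpha_\tau(H_1)\,d\tau,\qquad\mathcal F_\lambda=\int\chi(\tau)\alpha_\tau(H_1)\,d\tau,\qquad\partial_\lambda\mathcal U_\lambda=i\mathcal D_\lambda\mathcal U_\lambda,$$

with $\mathcal U_0=1$. Integration by parts gives $H_1+i[H(\lambda),\mathcal D_\lambda]=\mathcal F_\lambda$. Therefore

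$$\mathcal U_\lambda^\dagger H(\lambda)\,\mathcal U_\lambda=H_0+B,\qquad B=\int_0^\lambda\mathcal U_{\lambda'}^\dagger\mathcal F_{\lambda'}\,\mathcal U_{\lambda'}\,d\lambda'. \tag{8}$$

Splitting $H_1$ into bond terms inside $\mathcal F$ gives $B=\sum_bB_b$. These operators conserve $N$ and are translation covariant. They act on the full Hilbert space and *do not depend on $\rho$*.

A *local* operator will mean a single-site matrix unit, some $n_j$, or an elementary hop $|k+1,k'-1\rangle\langle k,k'|$ on a bond. The last two kinds are called *neutral*.

**Lemma 2.** *Let $o,o'$ be local. Take the exponent $p=5$ when the local operators in a bound are all neutral, and $p=4$ otherwise. For $r\ge1$,*

$$\|[o,B_b]\|\le C\varepsilon F_p(o,b), \tag{9}$$

$$\|[o',[o,B]]\|\le C\varepsilon F_p(o,o'), \tag{10}$$

$$\sum_{j:|j-i|\ge r}\|[o,[n_j,[n_i,B]]]\|\le C\varepsilon r^{-3/5}F_4(o,i). \tag{11}$$

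*For $Y=\mathcal U^\dagger n_j\mathcal U-n_j$ and for $Y=\mathcal Un_j\mathcal U^\dagger-n_j$,*

$$\|Y\|\le C\varepsilon,\qquad\|[o,Y]\|\le C\varepsilon F_4(o,j). \tag{12}$$

The proof, in Appendix A, does not assume a spectral gap.

### C. The diagonal part

Let $\Phi(n)=\langle n|B|n\rangle$ and $\Phi_1(\sigma)=\Phi(\bar\sigma)/L$.

A *hop* of a column is the move $h_y\to h_y+1$. An *insertion* adds one particle. The *mixed difference* of a function $G$ under two moves is $G(\text{both})-G(\text{first})-G(\text{second})+G(\text{neither})$, whenever all four columns are allowed.

**Lemma 3.** *Let $G$ be a translation-invariant function of columns. Suppose that*

*(i) its mixed difference under two distinct hops is nonpositive;*

*(ii) for two moves at distance at least $L/8$, of which $k$ are hops and the rest insertions, its mixed difference is at most $CL^{-2-k}$ in modulus.*

*Then $\sigma^{P/L}$ minimizes $G$ among columns with $P$ particles. The minimum $g(P)$ obeys $g(P+1)+g(P-1)-2g(P)\ge-C'L^{-2}$.*

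The proof is in Appendix B. We apply the lemma to

$$G_\pm=E_1\pm\frac{\Phi_1}{C_1\varepsilon}. \tag{13}$$

A move of $\sigma$ consists of $L$ elementary moves of $\bar\sigma$. For elementary moves $o,o'$ on disjoint sites, the mixed difference of $\Phi$ is a matrix element of $[o',[o,B]]$. Summing (10) along the rows bounds the mixed differences of $\Phi_1$ at distance $d$ by $C\varepsilon d^{-4}$ for two hops, and by $C\varepsilon d^{-3}$ otherwise. Two hops that share a row are covered by (9).

By (7), the mixed difference of $E_1$ under two hops is at most $-w_d\le-cd^{-4}$. So (i) holds for a large constant $C_1$. Condition (ii) follows from the same bounds and (6). Denote the resulting minima by $g_\pm(P)$.

Next we compare a general configuration with its own columns. Define

$$D_i'(n)=\sum_lF_4(l,i)\,\mathbf 1[n_l\ne n_{(x_i,y_l)}].$$

Each mismatch forces a kink on the horizontal segment between the two sites. Since $\sum_l|l|F_4(l,0)\le C$, we have $\sum_iD_i'\le C\kappa$.

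By (9), changing $n_l$ changes $\langle n|B_b|n\rangle$ by at most $C\varepsilon F_4(l,b)$. Hence

$$\Big|\Phi(n)-\sum_x\Phi_1(n_x)\Big|\le C\varepsilon\kappa.$$

The particle numbers $P_x$ of the columns have mean $P=\rho L$, and $|P_x-P|\le M\min(L,\kappa)$. Lemma 3 then gives

$$\sum_xG_\pm(n_x)\ge Lg_\pm(P)-CL^{-2}\sum_x(P_x-P)^2\ge LG_\pm(\sigma^\rho)-C\kappa .$$

Using both signs and (5), we conclude that

$$|\Phi(n)-L\Phi_1(\sigma^\rho)|\le C\varepsilon\,\mathcal E(n). \tag{14}$$

### D. The off-diagonal part

**Lemma 4.** *If $B$ preserves the span of $\mathcal S$, then on the sector $N=\rho L^2$,*

$$\pm\big[B-L\Phi_1(\sigma^\rho)\big]\le C\varepsilon(\mathcal E+1). \tag{15}$$

*Proof. Step 1: distance to $\mathcal S$.* Let $D_i(n)=\min_{\bar\sigma\in\mathcal S}\sum_lF_4(l,i)\mathbf 1[n_l\ne\bar\sigma_l]$. We show that

$$\sum_iD_i^2\le C\mathcal E. \tag{16}$$

Fix $i=(x,y_0)$ and consider the points $|y-y_0|\le L/2+1$ of column $x$. Call $y$ *bad* if it conflicts with some $y'$ satisfying $|y'-y_0|\le|y-y_0|$.

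The remaining points have no mutual conflicts. On them $h_y=\lceil\rho y+u_*\rceil$, where $u_*$ is their smallest value of $u$. Comparison with this balanced column gives

$$D_i\le D_i'+C\sum_{y\ \rm bad}F_3(y,y_0).$$

Square this, and in each pair of bad points sum over the farther one. Since $D'_i\le C$,

$$D_i^2\le CD_i'+C\sum_{y\ \rm bad}F_5(y,y_0).$$

If the shortest conflict of $y$ has length $m$, then $y$ can be bad only when $|y-y_0|\ge m/2$. Its contribution, summed over $y_0$, is at most $Cm^{-4}$. Now (5) gives (16).

*Step 2: decomposition.* For an integer-valued linear function $\nu$ of the occupancies, let $\mathbb E_\nu Y$ be the average of $e^{i\vartheta\nu}Ye^{-i\vartheta\nu}$ over $\vartheta\in[0,2\pi]$. It keeps the matrix elements that preserve $\nu$.

The operator $(1-\mathbb E_\nu)Y$ is an integral, of total weight $\pi$, of conjugates of $[\nu,Y]$. These conjugations multiply each local operator by a phase. They therefore preserve the norms in Lemma 2.

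Order the sites and put $A_i=(1-\mathbb E_{\nu_i})\prod_{j<i}\mathbb E_{\nu_j}B$. Then

$$B=\Phi+R+\sum_iA_i,$$

where $R$ collects the off-diagonal elements that preserve every $\nu_i$. Such an element changes an entire row, including a site in the column farthest from any given bond $b$. By (9), each $B_b$ contributes at most $C\varepsilon L\cdot L^{-5}$ to $R$. Thus

$$\|R\|\le C\varepsilon L^{-2}. \tag{17}$$

Let $\mathbb E^{(r)}=\prod_{|j-i|\ge r}\mathbb E_{n_j}$. Write $A_i=\sum_{r=1,2,4,\dots}A_{i,r}$, with $A_{i,1}=\mathbb E^{(2)}A_i$ and otherwise $A_{i,r}=\mathbb E^{(2r)}(1-\mathbb E^{(r)})A_i$. The sum ends at the first $r>L/4$. The term $A_{i,r}$ changes only sites at distance less than $2r$ from $i$. By (10) and (11),

$$\|A_{i,r}\|\le C\varepsilon r^{-3},\qquad\|[o,A_{i,r}]\|\le C\varepsilon r^{-3/5}F_4(o,i).$$

For $\bar\sigma\in\mathcal S$, the vector $B|\bar\sigma\rangle$ has no kinks. Since $A_{i,r}$ must change $\nu_i$, it annihilates $|\bar\sigma\rangle$. Changing $\bar\sigma$ into $n$ one site at a time gives

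$$\|A_{i,r}|n\rangle\|\le C\varepsilon r^{-3/5}D_i(n).$$

*Step 3: superpositions.* Let $Q$ project onto configurations without kinks in the square of radius $2r$ around $i$. For the last value of $r$, set $Q=0$.

Two distinct configurations in the range of $Q$ differ at a site at distance at least $2r$. Their images under $A_{i,r}$ are therefore orthogonal. For a unit vector $\psi$ in the sector,

$$\|A_{i,r}\psi\|\le C\varepsilon\big(r^{-3/5}\|D_i\psi\|+r^{-3}\|(1-Q)\psi\|\big).$$

Moreover $\sum_i(1-Q)\le Cr^2(\kappa+1)$. Minkowski's inequality, (5) and (16) give

$$\Big(\sum_i\|A_i\psi\|^2\Big)^{1/2}\le C\varepsilon\sum_r\big(r^{-3/5}+r^{-2}\big)\langle\mathcal E+1\rangle^{1/2}\le C\varepsilon\langle\mathcal E+1\rangle^{1/2}.$$

Finally, $A_i$ is Hermitian and $(1-\kappa_i)A_i(1-\kappa_i)=0$. Hence

$$|\langle A_i\rangle|\le2\|\kappa_i\psi\|\,\|A_i\psi\|+C\varepsilon\|\kappa_i\psi\|^2.$$

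Sum over $i$ using Cauchy–Schwarz, and add (14) and (17). ∎

### E. Proof of the theorem

*The gap.* Work in the sector $N=\rho L^2$. Let $[0,\lambda_*)\subset[0,1]$ be the largest interval on which the lowest $q$ levels of $H(\lambda)$ lie more than $\Gamma$ below the rest. Lemma 1 gives $\lambda_*>0$.

On this interval $\mathcal F_\lambda$ has no matrix elements between the two groups of levels. By (8), the $\lambda$ derivative of $H_0+B$ then commutes with the projector onto its lowest $q$ levels. That projector is consequently constant, and its range is the span of $\mathcal S$.

Lemma 4 therefore applies up to and including $\lambda_*$. By the min–max principle, the gap there is at least $4\Gamma(1-C\varepsilon)-2C\varepsilon$. This exceeds $2\Gamma$ for $\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ independent of $\rho$ and $L$. Continuity forces $\lambda_*=1$.

On the span of $\mathcal S$, we have $B=L\Phi_1(\sigma^\rho)+R$. By (17), the lowest $q$ levels are

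$$L^2e_0(\rho)+L\Phi_1(\sigma^\rho)+O(\varepsilon L^{-2}). \tag{18}$$

*The order parameters.* Put $\Psi_{\bar\sigma}=\mathcal U_1|\bar\sigma\rangle$. The density bound follows from (12).

Let $\tilde a_j=\mathcal U_1^\dagger a_j\mathcal U_1$. By (12), $\|[n_l,\tilde a_j]\|\le C\varepsilon F_4(l,j)$ for $l\ne j$. Let $N_X$ count the particles at distance less than $d/2$ from $j$, where $d=|i-j|$. Since $[N,\tilde a_j]=-\tilde a_j$,

$$[N_X,\tilde a_i^\dagger\tilde a_j]=-\tilde a_i^\dagger\tilde a_j+O(\varepsilon d^{-2}).$$

The left side has zero expectation in $|\bar\sigma\rangle$. This completes (b).

*The plateaus.* Take $L\to\infty$ along factorials. By (13) and (18), at every rational $\rho$,

$$\frac{g_\pm(\rho L)}L\ \longrightarrow\ e_0(\rho)+\frac U2\rho\pm\frac{e(\rho)-e_0(\rho)}{C_1\varepsilon}.$$

By Lemma 3, $g_\pm(P)+C'P^2/L^2$ is convex in $P$. After division by $L$, the added term tends to zero. Both limits are therefore convex on the rationals, and by continuity on $(0,M)$. As measures,

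$$(1-C_1\varepsilon)\,e_0''\ \le\ e''\ \le\ (1+C_1\varepsilon)\,e_0''. \tag{19}$$

Choose $C_1\varepsilon_0<1$. Lemma 1 and (19) then give (a). ∎

## V. Experimental realization

The tilt and onsite conditions are met at the parameters simulated in [2]. Its staircase plot at $45^\circ$ has $U/V\approx4.0$, and its plots at $67.5^\circ$ have $U/V\approx9$. Both exceed $U_*$. Those runs have $t/V\approx0.2$ and $0.45$, however. We have not evaluated $\varepsilon_0$, and we do not claim that it reaches such values.

Site-resolved imaging as in [1] could test two predictions at weak hopping. The row occupancies should follow the balanced sequence. Plateaus with the same denominator should have nearly equal widths. Resolving period $q$ requires long stripes, because the convexity that fixes their arrangement is of order $Vq^{-4}$ per unit length.

## VI. Conclusion

For tilt angles $45^\circ\le\theta<90^\circ$, the dense sequence of incompressible stripes anticipated in [2] exists at nonzero hopping and forms a complete devil's staircase. Weak ordinary and density-induced hopping change every plateau by a small relative amount, however narrow it is. They open no compressible interval and cause no density jump.

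The result concerns zero temperature, a finite occupancy cap and small $\varepsilon$. It leaves open how the staircase gives way to the superfluid and supersolid phases at larger hopping.

## Appendix A: Locality of the dressed hopping

### 1. Generators and representations

An elementary hop $\eta_a$ from $j$ to $i$ satisfies $[H_0,\eta_a]=\varphi_a\eta_a$, where

$$\varphi_a=\text{const}+\sum_{l\ne i,j}(v_{il}-v_{jl})n_l$$

and $v$ is periodized. Let $z=(z_a)$ list all the $\eta_a$ and $\varphi_a$. They are uniformly bounded, with a bounded number per site.

Each commutator $[z_a,z_{a'}]$ is a polynomial $p_{aa'}(z)$. Two hops commute unless they overlap, and the $\varphi$'s commute with each other. Finally $[\varphi_a,\eta_{a'}]=J_{aa'}\eta_{a'}$, with $|J_{aa'}|\le CF_5(a,a')$, because at large distance $J$ is a second difference of $v$. In the same way,

$$\|[o,z_a]\|\le CF_p(o,a), \tag{A1}$$

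with $p$ as in Lemma 2. The operator $[o,z_a]$ is supported within a bounded distance of $o$.

Let $\mathcal O=\{u^\dagger zu:u\text{ unitary}\}$. A *representation* of a family $(Y_b)$ is a family of maps $f_b(Z)$ of operator tuples with these properties:

- they are holomorphic near $\mathcal O$ and covariant under translation of the indices;
- $f_b(u^\dagger Zu)=u^\dagger f_b(Z)u$;
- $f_b(z)=Y_b$.

Differentiating in $u$ gives

$$[o,Y_b]=\sum_a\partial_af_b(z)\big([o,z_a]\big) \tag{A2}$$

for any operator $o$. Nested commutators obey the higher chain rules.

Let $m_k(b,a_1,\dots,a_k)$ be the norm on $\mathcal O$ of the multilinear map $\partial_{a_1}\cdots\partial_{a_k}f_b$. The *size* of a nonnegative array is the least $\Lambda$ such that, with any two indices $a,a'$ fixed, the sum over the others is at most $\Lambda F_5(a,a')$. Let $\|f\|_k$ be the maximum of $\sup_b\|Y_b\|$ and the sizes of $m_1,\dots,m_k$.

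If a bounded number of arrays are contracted along a tree, the size of the result is at most $C$ times the product of their sizes. To see this, sum out the branches off the path between the two fixed indices, then use $F_5*F_5\le CF_5$ along the path.

All terms of the chain rule are such trees. Gronwall's inequality applied to the variational equations therefore gives the following fact.

(∗) *If a vector field preserves $\mathcal O$ and has bounded norm $\|\cdot\|_k$, then so does its flow up to time one.*

### 2. Long times

Write $H_1=\varepsilon\sum_bk_b$, where each $k_b$ is Hermitian and a bounded linear combination of hops. Let $\alpha_\tau$ now be the evolution of $H_0+\sum_bg_bk_b$, for arbitrary $g_b\in[0,1]$. Treat the $g_b$ as extra coordinates that the evolution leaves fixed, and take the supremum over $g$ in each $m_k$.

*Claim.* The family $\alpha_\tau(z_a)$ has a representation with

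$$\|f\|_4\le C\exp(C|\tau|^\beta),\qquad\beta=\frac{\ln72}{\ln80}<1. \tag{A3}$$

The Heisenberg equations for $z$ form a polynomial vector field of bounded norm. So (∗) covers $|\tau|\le1$.

Suppose $\|f\|_2\le\Lambda$ for all $|\tau|\le T=80^j$, with $\Lambda\ge1$. For each output index $a$, let $X$ be the set of bonds within distance $\ell=\Lambda^{1/5}$ of $a$. With couplings $g\mathbf 1_X$, the interaction picture supplies a second representation:

$$f_a^X=\Omega^{-1}\alpha^0_\tau(z_a)\Omega,\qquad\partial_\tau\Omega=-i\sum_{b\in X}g_b\,\alpha_\tau^0(k_b)\,\Omega,\qquad\Omega(0)=1.$$

Here $\alpha^0_\tau(\eta_a)=e^{i\tau\varphi_a}\eta_a$ and $\alpha^0_\tau(\varphi_a)=\varphi_a$ are read as functions of the tuple.

On $\mathcal O$ all propagators are unitary. Duhamel's formula therefore bounds the $k$th derivatives of $f^X_a$ by $CT^{2k}$. These derivatives vanish unless every index lies within $C\ell$ of $a$. Hence $\|f^X\|_k\le CT^{2k}\ell^{2k+3}$.

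Now define

$$\tilde f_a(Z,g)=f_a^X(Z,g)+f_a(Z,g)-f_a(Z,g\mathbf 1_X).$$

This also represents $\alpha_\tau(z_a)$, and $\|\tilde f\|_2\le CT^4\Lambda^2$.

Its first derivative is much smaller than that bound suggests. The mean value theorem in $g$ bounds the first derivatives of the difference of the last two terms, summed over the input index, by

$$\sum_{b\notin X}\Big[m_1(a,b)+\sum_{a'}m_2(a,a',b)\Big]\le C\Lambda\ell^{-3},$$

where $b$ labels the coordinate $g_b$. So the first-derivative array $\tilde m_1$ has row sums at most

$$S=CT^2\ell^2+C\Lambda\ell^{-3}\le CT^2\Lambda^{2/5}.$$

Translation invariance gives the same bound for the column sums, after enlarging $C$.

A path of $n\le80$ steps from $a$ to $a'$ contains a step of length at least $|a-a'|/80$. Bound that step by its size and sum over all the others. This shows that the matrix power $\tilde m_1^{\,n}$ has size at most $CS^{n-1}\|\tilde f\|_1$.

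The 80-fold composition of $\tilde f$ represents $\alpha_{80\tau}(z)$. Each term in its second derivative contains one $\tilde m_2$ and at most three powers of $\tilde m_1$, of total degree below 160. Its norm $\|\cdot\|_2$ is therefore at most

$$CS^{160}(T^4\Lambda^2)^4\le CT^{336}\Lambda^{72}.$$

Thus the bounds at successive scales obey $\ln\Lambda_{j+1}\le72\ln\Lambda_j+C(j+1)$. It follows that $\ln\Lambda_j\le C\,72^j$.

The $k$th derivative of a composition is linear in the $k$th derivatives of its factors. For $k=3,4$, the bounds $\Lambda^{(k)}_j$ on $\|f\|_k$ consequently satisfy

$$\Lambda^{(k)}_{j+1}\le C\big(T\Lambda_j^{(k-1)}\big)^C\Lambda_j^{(k)}.$$

Their logarithms are also $O(72^j)$. This proves (A3).

### 3. Proof of Lemma 2

Set $g_b=\varepsilon\lambda$. First restrict the integrals defining $\mathcal D$ and $\mathcal F$ to a bounded range of $\tau$, so that all maps share a domain. The bounds below do not depend on this range and pass to the limit.

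The decay of $\chi$ and $\tilde\chi$ dominates (A3). So the bond terms of $\mathcal D$ and $\mathcal F$ have representations with $\|\cdot\|_4\le C\varepsilon$. Let $f_b$ represent those of $\mathcal D$. By (A2), the tuple $\mathcal U_\lambda^\dagger z\,\mathcal U_\lambda$ follows the vector field

$$\partial_\lambda Z_a=i\sum_{b,a'}\partial_{a'}f_b(Z)\big(p_{aa'}(Z)\big).$$

This field has $\|\cdot\|_3\le C\varepsilon$. By (∗) and (8), the family $B_b$ has a representation with $\|\cdot\|_3\le C\varepsilon$. Let $m_k$ now denote its arrays.

Equations (A1) and (A2) give (9), since $F_5*F_p\le CF_p$. The second-order chain rule gives

$$\|[o',[o,B]]\|\le\sum_{b,a}m_1\|[o',[o,z_a]]\|+\sum_{b,a,a'}m_2\|[o,z_a]\|\,\|[o',z_{a'}]\|.$$

The first sum is $O(\varepsilon)$ and vanishes unless $o$ and $o'$ are a bounded distance apart. The second is at most $C\varepsilon\,F_p*F_5*F_p\le C\varepsilon F_p$. This proves (10).

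The commutator $[n_j,z_a]$ is $\pm z_a$ for a hop touching $j$, and zero otherwise. Applying (A2) twice, $[n_j,[n_i,B]]$ is represented by a map whose first-derivative array $m(i,j,a)$ has size at most $C\varepsilon$. Hence $\omega(a)=\sum_{|j-i|\ge r}m(i,j,a)$ obeys

$$\omega(a)\le C\varepsilon F_5(i,a),\qquad\sum_a\omega(a)\le C\varepsilon r^{-3}.$$

Split the sum over $a$ according to whether $|a-o|\ge|i-o|/2$. This gives

$$\sum_a\omega(a)F_4(a,o)\le C\varepsilon\big[r^{-3}F_4(i,o)+\min\{r^{-3},F_5(i,o)\}\big]\le C\varepsilon r^{-3/5}F_4(i,o),$$

which proves (11).

Finally, $\mathcal U^\dagger n_j\mathcal U-n_j=\int_0^\lambda\mathcal U_{\lambda'}^\dagger\, i[n_j,\mathcal D_{\lambda'}]\,\mathcal U_{\lambda'}d\lambda'$ has a representation with $\|\cdot\|_1\le C\varepsilon$. The same argument applies to $\mathcal U_\lambda^\dagger$, which is generated by $-\mathcal D_{\lambda-\lambda'}$. This proves (12). ∎

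## Appendix B: Balanced columns

We prove Lemma 3. The minimization is trivial for $P=0$ or $ML$, so let $0<P<ML$ and $\rho=P/L$. Allowed heights satisfy $h_{y+L}=h_y+P$ and $0\le h_y-h_{y-1}\le M$. They are closed under pointwise minimum $\wedge$ and maximum $\vee$.

*Chains of hops.* Suppose $h\le h'$ and $h\ne h'$. Among the points with $h_y<h'_y$, choose one minimizing $h_y-\rho y$. If $h_{y+1}=h_y$, then $y+1$ would be a better choice. If $h_y-h_{y-1}=M$, then $y-1$ would be. So the hop at $y$ is allowed, and repeating the step joins $h$ to $h'$.

*Minimizers.* For arbitrary $h,h'$, take such chains from $h\wedge h'$ to each of them. The two chains use disjoint sets of points. Summing (i) over the grid of their pointwise maxima gives

$$G(h\wedge h')+G(h\vee h')\le G(h)+G(h').$$

Minimizers are therefore closed under $\wedge$.

Translate a minimizer so that $h_0=0$ and $h_y\ge\rho y$ for all $y$. Each translate $h_{y-k}+\lceil\rho k\rceil$ also lies on or above the line $\rho y$, and equals $\lceil\rho k\rceil$ at $y=k$. The minimum of these translates over $0\le k<L$ is $\lceil\rho y\rceil$. Thus the balanced column is a minimizer.

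*Convexity.* The hypotheses are invariant under $\sigma\to M-\sigma$, so we may assume $P\le ML/2$. Let $\sigma^\pm$ have heights $h^\pm_y=\lceil(P\pm1)y/L\rceil$.

The difference $h^+-h^-$ lies in $\{0,1\}$ on $[0,L/2]$ and in $\{1,2\}$ on $[L/2,L]$. It equals $0,1,2$ at $y=0,L/2,L$. Exchanging halves of $\sigma^+$ and $\sigma^-$ therefore gives two columns $\sigma',\sigma''$ with $P$ particles each. Hence

$$g(P+1)+g(P-1)-2g(P)\ge G(\sigma^+)+G(\sigma^-)-G(\sigma')-G(\sigma''). \tag{B1}$$

Among any two adjacent sites of $\sigma^-$, one has occupancy below $M$. Convert the first half of $\sigma^-$ into that of $\sigma^+$ as follows. Insert a particle at $L/4$ or $L/4+1$. Then use chains of forward hops before that site and of reversed hops after it. Each height moves at most once. Convert the second half in the same way, with an insertion near $3L/4$.

The right side of (B1) is the sum of the mixed differences over pairs of moves, one from each half. A forward hop paired with a reversed hop contributes a nonnegative amount, by (i). Every other pair is at distance at least $L/8$. There are $O(L^k)$ such pairs containing $k$ hops, so by (ii) their total is at least $-C'L^{-2}$. ∎

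## References

[1] L. Su et al., Nature **622**, 724 (2023).

[2] C. Zhang, J. Zhang, J. Yang, and B. Capogrosso-Sansone, Phys. Rev. A **103**, 043333 (2021), arXiv:2010.13673.

[3] B. Capogrosso-Sansone, C. Trefzger, M. Lewenstein, P. Zoller, and G. Pupillo, Phys. Rev. Lett. **104**, 125301 (2010); J. A. Koziol, G. Morigi, and K. P. Schmidt, SciPost Phys. **17**, 111 (2024).

[4] J. Zhang, C. Zhang, J. Yang, and B. Capogrosso-Sansone, Phys. Rev. A **105**, 063302 (2022); Y. Hebib, S. Peaquin, C. Zhang, V. Penna, and B. Capogrosso-Sansone, arXiv:2608.07608.

[5] J. Hubbard, Phys. Rev. B **17**, 494 (1978); V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978); P. Bak and R. Bruinsma, Phys. Rev. Lett. **49**, 249 (1982).

[6] T. Shi and J. Xue, arXiv:2611.02429.

[7] A. Giuliani, J. L. Lebowitz, and E. H. Lieb, arXiv:0707.3760; A. Giuliani and R. Seiringer, arXiv:1509.00057.

[8] F. J. Burnell, M. M. Parish, N. R. Cooper, and S. L. Sondhi, Phys. Rev. B **80**, 174519 (2009).

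[9] S. Papanikolaou, K. S. Raman, and E. Fradkin, Phys. Rev. B **75**, 094406 (2007).

[10] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996); M. F. Lapa and M. Levin, arXiv:2107.11396.

[11] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[12] S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun. Math. Phys. **309**, 835 (2012).

[13] S. Bravyi and M. B. Hastings, Commun. Math. Phys. **307**, 609 (2011); S. Michalakis and J. P. Zwolak, ibid. **322**, 277 (2013).

[14] S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983); see also B. Hajek, Math. Oper. Res. **10**, 543 (1985).

[15] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); M. Foss-Feig, Z.-X. Gong, C. W. Clark, and A. V. Gorshkov, Phys. Rev. Lett. **114**, 157201 (2015); S. Teufel and T. Wessel, arXiv:2507.03319.

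[16] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).
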